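\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\2}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
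\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{The centre of mass of an arbitrary random walk:\\ recurrence criterion and rate of escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a random walk on $\R^d$ and let $G_n = n^{-1}(S_1+\cdots+S_n)$ be its centre of mass. We give the recurrence classification of $G_n$ for every increment distribution. If the increments span $\R^d$ and $d \ge 2$, then $G_n$ is transient, and $\|G_n\|/(\sqrt{n}\,\psi(n)) \to \infty$ for every non-increasing $\psi$ with $\sum_n \psi(n)^{d-1}/n<\infty$. This test is exact for all non-degenerate walks with zero mean and finite variance. If $d=1$, then $G_n$ is recurrent if and only if the walk obtained by multiplying each increment by an independent uniform variable on $[0,1]$ is recurrent. We express this criterion both in Chung--Fuchs form and through truncated moments. The results remove the lattice, moment and symmetry hypotheses from theorems of Lo and Wade, and settle the two conjectures and the question on the centre of mass of a random walk posed in Lo's thesis.
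\end{abstract}

\section{Introduction}

\subsection{The model and earlier work}

Let $X, X_1, X_2, \ldots$ be i.i.d.\ random vectors in $\R^d$. Put $S_0 = Y_0 = 0$ and, for $n \ge 1$,
\[ S_n := \sum_{j=1}^n X_j, \qquad Y_n := \sum_{k=1}^n S_k = \sum_{j=1}^n (n+1-j) X_j, \qquad G_n := \frac{Y_n}{n}. \]
We call the \emph{centre of mass} $G_n$ \emph{recurrent} if $\liminf_n \|G_n\|<\infty$ a.s., and \emph{transient} if $\|G_n\| \to \infty$ a.s.

Answering a question of Erd\H{o}s, Grill~\cite{Grill} showed that for simple symmetric random walk $G_n$ is recurrent when $d=1$ and transient when $d \ge 2$, and he studied its rate of escape. More general increments were treated by Lo and Wade~\cite{LW}, whose work forms Part~II of the thesis~\cite{Lo}. For $d \ge 2$ they proved \cite[Theorem~7.3.1]{Lo} that
\begin{equation}
\label{eq:half}
\lim_{n\to\infty} \frac{\log \|G_n\|}{\log n} = \frac12, \text{ a.s.},
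\end{equation}
when $X$ has a non-degenerate lattice law with zero mean and finite variance. For $d=1$ they proved recurrence when $\E X=0$ and $X$ is either symmetric or square-integrable. They also proved transience for symmetric lattice laws in the domain of normal attraction of a stable law of index $\alpha<1$. Three problems about $G_n$ are left open in \cite[\S 10.2]{Lo}.
\begin{enumerate}
\item[(P1)] (Conjecture.) In one dimension, $\E X=0$ implies recurrence.
\item[(P2)] (Conjecture; see also~\cite{LW}.) The lower limit in~\eqref{eq:half} is at least $1/2$ unless $X$ is confined to a line through the origin.
\item[(P3)] (Question.) Find a necessary and sufficient condition for recurrence, in the style of the Chung--Fuchs criterion~\cite{CF}.
\end{enumerate}

We solve all three. For general increments no local limit theorem is available, and $G_n$ need not move slowly. In their place we use an anti-concentration inequality for random permutations due to S\"oze~\cite{Soze}. S\"oze applied it to count the sign changes of $Y_n$ in one dimension, in order to bound the number of real zeros of random polynomials.

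\subsection{Outline and conventions}

The results are stated in Section~\ref{s:results}. Section~\ref{s:small} proves a small-ball estimate that is used in all dimensions. Sections~\ref{s:high} and~\ref{s:one} contain the proofs for $d \ge 2$ and $d=1$, and Section~\ref{s:examples} gives examples.

The constants $c, C \in (0,\infty)$ may change from line to line. Unless we say otherwise, they depend only on the law of $X$. We write $a \asymp b$ for $cb \le a \le Cb$, and $\cF_n := \sigma(X_1,\ldots,X_n)$. As observed in~\cite{LW}, the Hewitt--Savage zero--one law applies to the limiting behaviour of $G_n$, because a finite permutation of the increments changes $G_n$ by $O(1/n)$. Textbook results that we use by name can be found in~\cite{Kal}.

\section{Main results}
\label{s:results}

Our standing assumption is the following.
\begin{description}
\item[(N)] The support of $X$ spans $\R^d$ as a vector space.
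\end{description}
Unless $X=0$ a.s., this can always be arranged by passing to a subspace. For the sharpness statement we also need the following.
\begin{description}
\item[(M$_0$)] $\E\|X\|^2<\infty$, $\E X=0$, and the covariance matrix of $X$ is positive-definite.
\end{description}

\subsection{Rate of escape in two or higher dimensions}

\begin{theorem}
\label{thm:high}
Suppose that $d \ge 2$ and that \textup{(N)} holds. Let $\psi : \N \to (0,\infty)$ be non-increasing.
\begin{itemize}
\item[(i)] If $\sum_{n} \psi(n)^{d-1}/n<\infty$, then $\displaystyle \lim_{n\to\infty} \frac{\|G_n\|}{\sqrt n\,\psi(n)} = \infty$, a.s.
\item[(ii)] If $\sum_{n} \psi(n)^{d-1}/n=\infty$ and \textup{(M$_0$)} holds, then $\displaystyle \liminf_{n\to\infty} \frac{\|G_n\|}{\sqrt n\,\psi(n)} = 0$, a.s.
\end{itemize}
\end{theorem}

Taking $\psi(n) = (\log (n+1))^{-2}$ in (i) proves transience and (P2). Part (ii) shows that the summability condition in (i) cannot be weakened. We can also say exactly when~\eqref{eq:half} holds.

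\begin{corollary}
\label{cor:half}
Suppose that $d \ge 2$ and that \textup{(N)} holds. Then~\eqref{eq:half} holds if and only if $\E\|X\|^p<\infty$ for all $p \in (0,2)$ and $\E X=0$.
\end{corollary}

\begin{remarks}
(i) Part (i) of the theorem is a counterpart for $G_n$ of Kesten's theorem~\cite{Kesten} that no random walk in $d \ge 3$ escapes more slowly than simple random walk. For an individual law not satisfying (M$_0$), the escape may be faster than the theorem guarantees.

(ii) For the escape of $G_n$ in the case of simple random walk see~\cite{Grill}, and for integrated Brownian motion see Khoshnevisan and Shi~\cite{KS}. We claim no priority for the form of the test in those two cases.
\end{remarks}

\subsection{One dimension}

Let $d=1$, and let $\varphi(t) := \E \re^{itX}$. For $x>0$ define
\[ Q(x) := \E \min\{1, X^2/x^2\}, \qquad \mu(x) := \E[ X \1{|X| \le x} ], \qquad \rho(x) := Q(x) + \frac{|\mu(x)|}{x}; \]
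here $\rho$ is Pruitt's function~\cite{Pruitt}. Let $U$ be uniform on $[0,1]$ and independent of $X$, and set
\[ J := \int_1^\infty \frac{Q(x) \ud x}{( xQ(x) + |\mu(x)| )^2}, \qquad \Psi(t) := 1 - \E \re^{itUX} = 1 - \frac1t \int_0^t \varphi(u) \ud u . \]
Together with Theorem~\ref{thm:high}, the next result answers (P3).

\begin{theorem}
\label{thm:one}
Suppose that $d=1$ and $\Pr(X=0)<1$. The following are equivalent.
\begin{itemize}
\item[(a)] $J=\infty$.
\item[(b)] $\int_0^1 \RE (1/\Psi(t)) \ud t = \infty$.
\item[(c)] The random walk with increments distributed as $UX$ is recurrent.
\item[(d)] $\sum_n \Pr(|G_n| \le 1) = \infty$.
\item[(e)] Almost surely, $\liminf_{n\to\infty} |G_n - y| = 0$ for every $y \in \R$.
\end{itemize}
If these conditions fail, then $|G_n| \to \infty$, a.s.
\end{theorem}

\begin{corollary}
\label{cor:one}
Suppose that $d=1$ and $\Pr(X=0)<1$.
\begin{itemize}
\item[(i)] If $S_n/n \to 0$ in probability, then $G_n$ is recurrent. If $\E|X|<\infty$, then $G_n$ is recurrent if and only if $\E X=0$.
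\item[(ii)] If $X$ is symmetric, then $G_n$ is recurrent if and only if $\int_1^\infty (\E \min\{X^2,x^2\})^{-1} \ud x = \infty$.
\item[(iii)] If $G_n$ is recurrent, then so is $S_n$. The converse is false, even for symmetric $X$.
\end{itemize}
\end{corollary}

\begin{remarks}
(i) Part (i) of the corollary contains (P1). That special case can also be deduced from the persistence bound of Dembo, Ding and Gao \cite[Theorem~1.1]{DDG} and the oscillation lemmas of~\cite{LW}. The main content of Theorem~\ref{thm:one} is therefore the case $\E|X|=\infty$.

(ii) If $X$ is symmetric then $UX$ is symmetric and unimodal. The recurrence of walks with such increments was studied by Shepp~\cite{Shepp1}.
\end{remarks}

\section{A conditional small-ball estimate}
\label{s:small}

In this section $d \ge 1$, and we assume the following, which is slightly stronger than (N).
\begin{description}
\item[(A)] The support of $X$ is not contained in an affine hyperplane.
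\end{description}
We use the following inequality.

\begin{lemma}[{S\"oze \cite[Lemma~4]{Soze}}]
\label{lem:soze}
There are absolute constants $c,C>0$ with the following property. Let $n \ge 2$, let $w_1,\ldots,w_n \in \R$ satisfy $\sum_j w_j=0$ and $\sum_j w_j^2=1$, and let $\tau$ be a uniform random permutation of $\{1,\ldots,n\}$. Then for every $L \in \R$,
\[ \Pr \Big( \Big| \sum_{j=1}^n w_j \tau(j) - Ln \Big| \le 1 \Big) \le \frac{C}{n} \re^{-c|L|}. \]
\end{lemma}

Let $\cE_n$ be the $\sigma$-algebra generated by the symmetric functions of $X_1,\ldots,X_n$. Let $e_n := S_n/\|S_n\|$, or a fixed unit vector if $S_n=0$, and put
\[ V_n := \sum_{j=1}^n (e_n \cdot X_j)^2 . \]
Both $e_n$ and $V_n$ are $\cE_n$-measurable. If $d=1$, then $V_n = \sum_{j\le n} X_j^2$.

\begin{proposition}
\label{prop:small}
Suppose that \textup{(A)} holds. There exist $\kappa \in (0,1/4]$ and $c_0>0$ such that for all $n \ge 1$, all $r \in [1,4\sqrt n]$, and all $\cE_n$-measurable $\xi \in [0,1]$,
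\[ \E[ \xi \1{\|G_n\| \le r} ] \le \frac{C r^d}{n^{(d-1)/2}} \left( \E \Big[ \xi\, V_n^{-1/2} \re^{-\kappa \|S_n\|/\sqrt{V_n}} \1{V_n \ge c_0 n} \Big] + n^{-3/2} \right). \]
\end{proposition}

The idea is that exchanging pairs of nearby increment values smooths $Y_n$ on the scale $n^{3/2}$, while Lemma~\ref{lem:soze} controls one direction on larger scales. We describe the exchange construction first, since we need it again in Section~\ref{s:high}.

Let $\ell := \lfloor n/2 \rfloor$ and $D_j := X_j - X_{j+\ell}$ for $1 \le j \le \ell$. By (A) we can fix $K \ge 1$ such that the matrix $\E[ D_1 D_1^\top \1{\|D_1\| \le K} ]$ is positive-definite. Let $\cI := \{ j \le \ell : \|D_j\| \le K\}$. Let $\cG_n \supseteq \cE_n$ be the $\sigma$-algebra that reveals everything about $X_1,\ldots,X_n$ except the order within each pair $\{X_j, X_{j+\ell}\}$, $j \in \cI$. Given $\cG_n$, the $D_j$ with $j \in \cI$ are independent, and each is uniform on a set $\{v_j,-v_j\}$ with $\|v_j\| \le K$. Moreover,
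\begin{equation}
\label{eq:swap}
Y_n = W_n + \frac{\ell}{2} \Theta_n, \quad \text{where } \Theta_n := \sum_{j \in \cI} D_j \text{ and } W_n \text{ is $\cG_n$-measurable}.
\end{equation}
Split $\cI$ into $\cI' := \cI \cap [1,\ell/2]$ and $\cI'' := \cI \setminus \cI'$. Let $\Omega_n \in \cG_n$ be the event that both $\sum_{j\in\cI'} D_jD_j^\top$ and $\sum_{j\in\cI''} D_jD_j^\top$ have least eigenvalue at least $c_0n$. By Hoeffding's inequality, applied to each matrix entry, we can fix $c_0>0$ so that
\begin{equation}
\label{eq:omega}
\Pr(\Omega_n^\rc) \le C\re^{-cn}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We may assume that $n$ is large. Write $\Theta_n = \Theta'+\Theta''$ according to the splitting of $\cI$. On $\Omega_n$, the conditional characteristic function of $\Theta'$ satisfies
\[ \prod_{j\in\cI'} |\cos(t\cdot v_j)| \le \re^{-c_0 n\|t\|^2/2} \quad \text{for } \|t\| \le 1/K. \]
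Esseen's inequality~\cite{Esseen} bounds the probability of any ball of radius $K$ by $C_dK^d$ times the integral of the modulus of the characteristic function over $\{\|t\| \le 1/K\}$. Covering a ball of radius $s \ge 1$ by $Cs^d$ such balls, we get
\begin{equation}
\label{eq:ball}
\sup_z \Pr( \|\Theta'-z\| \le s \mid \cG_n ) \le C (s/\sqrt n)^d \quad \text{on } \Omega_n.
\end{equation}
Hoeffding's inequality gives $\Pr(\|\Theta'\| \ge u \mid \cG_n) \le C\re^{-cu^2/n}$ for $u \ge 0$. Both bounds also hold for $\Theta''$.

By~\eqref{eq:swap}, $\|G_n\| \le r$ means that $\|\Theta_n-z\| \le s$, where $z=-2W_n/\ell$ and $s = 2rn/\ell \le 24 \sqrt n$. This forces one of $\|\Theta'\|$, $\|\Theta''\|$ to be at least $(\|z\|-s)/2$. We apply the tail bound to that one and~\eqref{eq:ball} to the other. On $\Omega_n$ this gives
\[ \Pr(\|G_n\| \le r \mid \cG_n) \le C \Big(\frac{r}{\sqrt n}\Big)^d \re^{-c\|W_n\|^2/n^3} \le C \Big(\frac{r}{\sqrt n}\Big)^d\, \E\big[ \re^{-c\|Y_n\|^2/n^3} \bigm| \cG_n \big]. \]
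The second step is Jensen's inequality, since $\E[\|Y_n\|^2 \mid \cG_n] \le \|W_n\|^2 + K^2n^3$.

Next define $\sigma \ge 0$ by
\[ \sigma^2 := \sum_{j=1}^n \big( e_n \cdot X_j - n^{-1}\|S_n\| \big)^2 = V_n - n^{-1}\|S_n\|^2 . \]
On $\Omega_n$ we have $\sigma^2 \ge \frac12 \sum_{j\le\ell} (e_n\cdot D_j)^2 \ge c_0n$. So by~\eqref{eq:omega},
\begin{equation}
\label{eq:coarse}
\E[ \xi \1{\|G_n\| \le r} ] \le C\re^{-cn} + C \Big(\frac{r}{\sqrt n}\Big)^d\, \E\Big[ \xi \1{\sigma^2 \ge c_0n} \re^{-c(e_n\cdot Y_n)^2/n^3} \Big].
\end{equation}

Now condition on $\cE_n$, and suppose that $\sigma^2 \ge c_0n$. The increments are in uniformly random order, so $e_n\cdot Y_n$ has the conditional law of $\frac{n+1}{2}\|S_n\| + \sigma \sum_j w_j\tau(j)$, with $w$ and $\tau$ as in Lemma~\ref{lem:soze}. For $k \in \N$, the event $|e_n\cdot Y_n| \le kn^{3/2}$ confines $\sum_j w_j\tau(j)$ to an interval of length $2kn^{3/2}/\sigma$. Every point $Ln$ of this interval satisfies $|L| \ge \|S_n\|/(2\sigma) - k/\sqrt{c_0}$. Covering it by intervals of length $2$, we obtain
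\[ \Pr( |e_n\cdot Y_n| \le kn^{3/2} \mid \cE_n ) \le \frac{C}{n} \Big( 1+\frac{kn^{3/2}}{\sigma} \Big) \re^{Ck} \re^{-c\|S_n\|/\sigma}. \]
Multiplying by $\re^{-c(k-1)^2}$ and summing over $k$ gives
\[ \E\big[ \re^{-c(e_n\cdot Y_n)^2/n^3} \bigm| \cE_n \big] \le C\sqrt n \big( n^{-3/2} + \sigma^{-1}\re^{-c\|S_n\|/\sigma} \big). \]
Finally $\sigma \le \sqrt{V_n} \le \sigma(1+\|S_n\|/\sigma)$, so for $\kappa$ small enough,
\[ \sigma^{-1}\re^{-c\|S_n\|/\sigma} \le C V_n^{-1/2}\re^{-\kappa\|S_n\|/\sqrt{V_n}}. \]
Substituting in~\eqref{eq:coarse} completes the proof.
\end{proof}

\section{Proofs for two or higher dimensions}
\label{s:high}

\subsection{Transience}

\begin{lemma}
\label{lem:hit}
Suppose that \textup{(A)} holds. For all $n \ge 1$ and $r \ge 1$,
\[ \Pr \Big( \min_{n \le k \le 2n} \|G_k\| \le r \Big) \le C (r/\sqrt n)^{d-1}. \]
\end{lemma}

\begin{proof}
We may assume that $r \le \sqrt n$. Put $R := 2rn$ and $\xi_j := \min\{1,\|S_j\|/R\}$. Suppose that $\|G_k\| \le r$ for some $k \in [n,2n]$, so that $\|Y_k\| \le R$. If $\|Y_n\|>2R$, let $i$ be the last time in $[n,k)$ with $\|Y_i\|>2R$. For $i<j\le k$ we then have $\|Y_j\| \le 2R$, and hence $\|G_j\| \le 4r$. Also $\sum_{j=i+1}^k \|S_j\| \ge \|Y_k-Y_i\|>R$, so $\sum_{j=i+1}^k \xi_j \ge 1$. Therefore
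\[ \Pr \Big( \min_{n \le k \le 2n} \|G_k\| \le r \Big) \le \Pr(\|G_n\| \le 4r) + \sum_{j=n+1}^{2n} \E[ \xi_j \1{\|G_j\| \le 4r} ]. \]
By Proposition~\ref{prop:small} with $\xi=1$, the first term is at most $C(r/\sqrt n)^d$. For the others, note that $v\re^{-\kappa v} \le 1/\kappa$ gives
\[ \xi_j V_j^{-1/2}\re^{-\kappa\|S_j\|/\sqrt{V_j}} \le \frac{1}{\kappa R}, \]
and that $j^{-3/2} \le 2/R$. So by Proposition~\ref{prop:small}, each of the $n$ summands is at most $Cr^dn^{-(d-1)/2}/R \le Cn^{-1}(r/\sqrt n)^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}\textup{(i)}]
If (A) fails, then $e\cdot X=b$ a.s.\ for some unit vector $e$, and $b \ne 0$ by (N). Then $\|G_n\| \ge |b|n/2$ and the claim is clear.

Suppose that (A) holds, and fix $a>0$. Apply Lemma~\ref{lem:hit} with $n=2^i$ and $r=\max\{1,a\sqrt{2n}\,\psi(n)\}$. It shows that
\[ \Pr\big( \|G_k\| \le a\sqrt k\,\psi(k) \text{ for some } k \in [2^i,2^{i+1}] \big) \le C\big( 2^{-i/2} + 2a\psi(2^i) \big)^{d-1}. \]
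This is summable in $i$ by Cauchy condensation. Since $a$ was arbitrary, the Borel--Cantelli lemma gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Under the stated moment conditions, the Marcinkiewicz--Zygmund law gives $\|G_n\| \le \max_{k\le n}\|S_k\| = o(n^a)$ a.s., for every $a>1/2$. Together with Theorem~\ref{thm:high}(i), this gives~\eqref{eq:half}.

Conversely, assume~\eqref{eq:half} and let $a>1/2$. Let $\tilde X_j := X_j-X_j'$, where $(X_j')$ is an independent copy of $(X_j)$. The first $\lfloor n/2 \rfloor$ increments have weight at least $1/2$ in $G_n$. So L\'evy's inequality for symmetric summands gives
\[ \Pr\Big( \max_{j\le n/2} \|\tilde X_j\| > 4n^a \Big) \le 4\,\Pr(\|G_n\|>n^a) \to 0 . \]
Thus $n\Pr(\|\tilde X_1\|>4n^a) \to 0$, and so $\E\|X\|^p<\infty$ for $0<p<1/a$. Since $a>1/2$ was arbitrary, this holds for all $p \in (0,2)$. Now $G_n/n \to \frac12\E X$ a.s.\ by the strong law, so $\E X=0$.
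\end{proof}

\subsection{Sharpness}

Let $\gamma := 1/(4d+12)$. Note that (M$_0$) implies (A).

\begin{lemma}
\label{lem:lower}
Suppose that \textup{(M$_0$)} holds. For all sufficiently large $\ell$, all $\eps \in [\ell^{-\gamma},1]$, and all $x,y \in \R^d$ with $\|x\| \le \ell^{1/2}$ and $\|y\| \le \ell^{3/2}$,
\[ \Pr\Big( \min_{2\ell \le k \le 3\ell} \|y+kx+Y_k\| \le \eps\ell^{3/2} \Big) \ge c\eps^{d-1}. \]
\end{lemma}

\begin{proof}
We use~\eqref{eq:swap} with $n=2\ell$. Let $\cG$ be generated by $\cG_n$ and $(X_j)_{j>n}$, and put $\zeta := \Theta_n/(2\sqrt\ell)$. For $k \ge n$, both $S_k$ and
\[ z_k := y+kx+Y_k-\ell^{3/2}\zeta \]
are $\cG$-measurable. We have $z_n = y+nx+W_n$, and $z_k-z_{k-1}=x+S_k$ for $k>n$.

Let $\Omega' \in \cG$ be the event that $\Omega_n$ occurs, that $\|W_n\| \le a\ell^{3/2}$, and that for every $k \in (2\ell,3\ell]$ we have $\|S_k\| \le a\sqrt\ell$ and the first coordinate of $S_k$ is at least $2\sqrt\ell$. By Donsker's theorem, the last requirement has probability bounded away from $0$ for large $\ell$. Also $\E\|W_n\|^2 \le \E\|Y_n\|^2 \le C\ell^3$. By~\eqref{eq:omega} and the inequalities of Chebyshev and Kolmogorov, we can therefore fix $a$ so that $\Pr(\Omega') \ge c$ for large $\ell$.

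On $\Omega'$ we have $\|z_k\| \le C\ell^{3/2}$ for $k \in [2\ell,3\ell]$, and the first coordinate of $z_k$ increases by at least $\sqrt\ell$ at each step. Consider the times $k=2\ell+j\lceil 3\eps\ell\rceil \le 3\ell$ with $j \ge 0$. There are at least $1/(4\eps)$ of them, and the corresponding events
\[ \{ \|y+kx+Y_k\| \le \eps\ell^{3/2} \} = \{ \|\zeta+\ell^{-3/2}z_k\| \le \eps \} \]
are disjoint on $\Omega'$. It suffices to show that each has conditional probability at least $c\eps^d$.

Given $\cG$, on $\Omega'$, the vector $\zeta$ is a sum of at most $\ell$ independent centred vectors of norm at most $K/\sqrt\ell$. Its covariance matrix has all eigenvalues in $[c_0,K^2]$. Take a smooth $f$ with third derivatives $O(\eps^{-3})$ that lies between the indicators of the balls of radii $\eps/2$ and $\eps$ about $-\ell^{-3/2}z_k$. By Lindeberg's replacement argument, replacing $\zeta$ by the Gaussian vector with the same covariance changes $\E[f(\zeta) \mid \cG]$ by at most $C\eps^{-3}\ell^{-1/2} \le C\eps^d\ell^{-1/4}$. The Gaussian expectation is at least $c\eps^d$, which proves the lemma.
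\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}\textup{(ii)}]
By part (i), $\|G_n\|/n^{(1-\gamma)/2} \to \infty$ a.s. So it is enough to prove the claim with $\max\{\psi(n),n^{-\gamma/2}\}$ in place of $\psi(n)$, and we assume that $\psi(n) \ge n^{-\gamma/2}$. Then $\liminf_n \|G_n\|/(\sqrt n\,\psi(n))$ is a.s.\ constant, by the Hewitt--Savage law.

Fix $\eta>0$. Writing $\ell=4^i$, put $\eps_i := \min\{1,\eta\psi(4\ell)\}$ and
\[ A_i := \Big\{ \min_{3\ell\le k\le 4\ell} \|Y_k\| \le \eps_i\ell^{3/2} \Big\} \in \cF_{4^{i+1}}, \qquad B_i := \{ \|S_\ell\| \le \ell^{1/2},\ \|Y_\ell\| \le \ell^{3/2} \}. \]
Then $\sum_i \eps_i^{d-1}=\infty$, and $\eps_i \ge \ell^{-\gamma}$ for large $i$. We have $Y_{\ell+k}=Y_\ell+kS_\ell+Y'_k$, where $(Y'_k)$ is a copy of $(Y_k)$ independent of $\cF_\ell$. So Lemma~\ref{lem:lower} gives $\Pr(A_i \mid \cF_{4^i}) \ge c\eps_i^{d-1}\2{B_i}$ for large $i$.

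By Donsker's theorem there is $p>0$ such that $\Pr(B_i) \ge p$ for all $i \ge i_0$. Let $s_m := \sum_{i=i_0}^m \eps_i^{d-1}$. The variable $\sum_{i=i_0}^m \eps_i^{d-1}\2{B_i}$ is at most $s_m$ and has mean at least $ps_m$, so it is at least $ps_m/2$ with probability at least $p/2$. Hence $\sum_i \Pr(A_i \mid \cF_{4^i})=\infty$ with positive probability. By L\'evy's extension of the Borel--Cantelli lemma, infinitely many $A_i$ occur with positive probability.

On $A_i$ we have $\|G_k\| \le \eta\sqrt k\,\psi(k)$ for some $k \ge 4^i$. So the constant lower limit is at most $\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{Proofs for one dimension}
\label{s:one}

Throughout this section $d=1$. If $X$ is a non-zero constant, then $|G_n| \to \infty$ and each of (a)--(e) in Theorem~\ref{thm:one} is easily seen to fail. We therefore assume that $X$ is not constant, which is condition (A).

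The proof has three parts. First, Fourier analysis gives the expected number of visits of $G_n$ to an interval. Second, we show that few of these visits occur while $|S_n|$, the speed of $Y_n$, is unusually small. Third, we apply the second moment method to the remaining visits, which cannot form large clusters.

\subsection{Truncated moments}

For $x \ge 1$, the definitions give
\begin{equation}
\label{eq:basic}
\Pr(|X|>x) \le Q(x), \qquad \mu(x)^2 \le x^2Q(x), \qquad Q(x) \ge Q(1)x^{-2}.
\end{equation}
In particular $0<\rho \le 2$, and $\rho(x) \to 0$ as $x \to \infty$. For $x \le y \le 2x$ we have
\begin{equation}
\label{eq:doubling}
\tfrac14 Q(x) \le Q(y) \le Q(x), \qquad |\mu(y)-\mu(x)| \le 2xQ(x), \qquad \tfrac1{12}\rho(x) \le \rho(y) \le 3\rho(x),
\end{equation}
where the last pair of inequalities follows from the others.

\begin{lemma}
\label{lem:walk}
Let $\kappa$ be as in Proposition~\ref{prop:small}. The following hold for all $x \ge 1$ and $n \ge 1$.
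\begin{itemize}
\item[(i)] $\E\min\{1,(X-a)^2/x^2\} \ge cQ(x)$ for every $a \in \R$.
\item[(ii)] $\sup_z \Pr(|S_n+z| \le 3x) \le C(nQ(x))^{-1/2}$.
\item[(iii)] $\Pr( \max_{k\le n} |S_k-k\mu(x)|>x ) \le nQ(x)$.
\item[(iv)] $\E \exp\{ -V_n/x^2-\kappa|S_n|/x \} \le \re^{-\kappa n\rho(x)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde Q(x) := \E\min\{1,(X_1-X_2)^2/x^2\}$, and choose $b$ with $\Pr(|X| \le b) \ge 1/2$. Restricting to $\{|X_1| \ge 2b,\ |X_2| \le b\}$ gives $8\tilde Q(x) \ge Q(x)-4b^2/x^2$. Also $\tilde Q(x) \ge \tilde Q(1)/x^2$ with $\tilde Q(1)>0$. Hence $\tilde Q(x) \ge cQ(x)$. The expectation in (i) is at least $\tilde Q(x)/4$, which proves (i). Esseen's concentration inequality~\cite{Esseen} bounds the probability that $S_n$ lies in an interval of length $x$ by $C(n\tilde Q(x))^{-1/2}$, which proves (ii).

For (iii), discard the event that $|X_j|>x$ for some $j \le n$, and apply Kolmogorov's inequality to the variables $X_j\1{|X_j| \le x}$.

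For (iv), choose $s \in \{-1,1\}$ with $s\mu(x)=|\mu(x)|$, and recall that $\kappa \le 1/4$. For $|v| \le 1$,
\[ \re^{-v^2-\kappa sv} \le (1-v^2/2)(1-\kappa sv+\kappa^2v^2) \le 1-\kappa sv-v^2/4, \]
while $\re^{-v^2-\kappa sv} \le 3/4$ for $|v|>1$. Hence $\E\exp\{-X^2/x^2-\kappa sX/x\} \le 1-\kappa\rho(x)$. Now use $|S_n| \ge sS_n$ and independence.
\end{proof}

\begin{lemma}
\label{lem:occupation}
For all $m \in \N$ and $x \ge 1$,
\[ \sup_z \sum_{k=0}^{m-1} \Pr(|S_k+z| \le 3x) \le Cm\,(m\rho(x))^{-1/4}. \]
\end{lemma}

\begin{proof}
Write $Q=Q(x)$, $\mu=\mu(x)$ and $u := m\rho(x) \le 2m$. We may assume that $u \ge 4$. If $mQ \ge \sqrt u$, then by Lemma~\ref{lem:walk}(ii) the sum is at most $1+Cm(mQ)^{-1/2} \le Cmu^{-1/4}$.

Otherwise $m|\mu|/x \ge u/2$. Put $m' := \lceil mu^{-3/4} \rceil$, so that $m' \le m$ and $m' \le 2mu^{-3/4}$. Consider the expected number of visits of $S_k+z$ to $[-3x,3x]$ during any $m'$ consecutive times. By the strong Markov property at the first visit, it is at most
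\[ \sum_{k<m'} \Pr(|S_k| \le 6x) \le 1+\frac{7x}{|\mu|}+(m')^2Q \le \frac{16m}{u}+(m')^2Q, \]
where we used Lemma~\ref{lem:walk}(iii) for $k>7x/|\mu|$. At most $2m/m'$ such blocks cover $[0,m)$, so the total is at most $36mu^{-1/4}$.
\end{proof}

Let $\D := \{1,2,4,\ldots\}$. For $N \in [1,\infty]$ define
\[ Q_N := Q+\frac1N, \qquad \rho_N := \rho+\frac1N, \qquad J_N := \sum_{x\in\D} \frac{Q_N(x)}{x\rho_N(x)^2}. \]
By~\eqref{eq:doubling}, $J_\infty \asymp J$. For finite $N$ we have $c \le J_N \le 2N$.

\begin{lemma}
\label{lem:JN}
\begin{itemize}
\item[(i)] For $N<\infty$ and $x \in \D$, we have $1/(x\rho_N(x)) \le 18J_N$.
\item[(ii)] If $J<\infty$, then $\inf_{x\in\D} x\rho(x)>0$ and $\sup_N J_N<\infty$.
\item[(iii)] If $J=\infty$, then $J_N \to \infty$ as $N \to \infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a_N(x) := x\rho_N(x) = xQ_N(x)+|\mu(x)|$. By~\eqref{eq:doubling}, $|a_N(2x)-a_N(x)| \le 3xQ_N(x)$ and $a_N(2x) \ge a_N(x)/6$. Hence
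\begin{equation}
\label{eq:telescope}
\Big| \frac{1}{a_N(2x)}-\frac{1}{a_N(x)} \Big| \le \frac{18\,Q_N(x)}{x\rho_N(x)^2}.
\end{equation}
For finite $N$ we have $a_N(x) \to \infty$ as $x \to \infty$, so summing~\eqref{eq:telescope} gives (i). If $J<\infty$, then summing~\eqref{eq:telescope} with $N=\infty$ shows that $b := \inf_{x\in\D} x\rho(x)>0$. Thus
\[ J_N \le J_\infty+\sum_{x\in\D} \frac{x/N}{(x/N+b)^2} \le J_\infty+\frac{C}{b}, \]
which proves (ii). Part (iii) is Fatou's lemma.
\end{proof}

\subsection{Integral estimates}

For $x \in \D$ let $I_x := (1/(2x),1/x]$. We have
\[ \RE\Psi(t) = \E\Big[1-\frac{\sin tX}{tX}\Big], \qquad \IM\Psi(t) = -\E\Big[\frac{1-\cos tX}{tX}\Big]. \]
Since $1-v^{-1}\sin v \asymp \min\{1,v^2\}$, it follows that $\RE\Psi(t) \asymp Q(1/|t|)$ for all $t \ne 0$. For $t \in I_x$, Taylor's formula on $\{|X| \le x\}$ gives $\IM\Psi(t) = -t\mu(x)/2+O(Q(x))$. Consequently, uniformly in $N \in [1,\infty]$,
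\begin{equation}
\label{eq:Psi}
\Big|\frac1N+\Psi(t)\Big| \asymp \rho_N(x) \ \text{ for } t \in I_x, \qquad \text{and} \qquad \int_0^1 \RE\frac{1}{1/N+\Psi(t)} \ud t \asymp J_N .
\end{equation}

The characteristic function of $G_n$ is
\[ \Phi_n(t) := \E\re^{itG_n} = \prod_{j=1}^n \varphi(jt/n). \]
Since $X$ is not constant, there is $t_0>0$ such that $|\varphi(t)| \le \re^{-ct^2}$ for $|t| \le t_0$. For $T \ge t_0$, keeping only the factors with $j \le nt_0/T$ gives
\begin{equation}
\label{eq:crude}
|\Phi_n(t)| \le C_T\,\re^{-c_Tnt^2} \quad \text{for } |t| \le T.
\end{equation}
The next result compares $G_n$ with the walk whose increments are distributed as $UX$.

\begin{proposition}
\label{prop:fourier}
For every $T<\infty$,
\[ \sup_{1\le N<\infty} \int_{-T}^T \bigg| \sum_{n=1}^\infty \re^{-n/N}\Phi_n(t)-\frac{1}{1/N+\Psi(t)} \bigg| \ud t<\infty. \]
\end{proposition}

\begin{proof}
The integrand is even. By~\eqref{eq:crude} and the lower bound on $\RE\Psi$, it is bounded on $[1/x_0,T]$, uniformly in $N$, for any fixed $x_0$. So it suffices to show that its average over $I_x$ is at most $C\log^2(2x)$ for all large $x \in \D$. Fix such an $x$, and write $Q$, $\mu$, $\rho$ for $Q(x)$, $\mu(x)$, $\rho(x)$.

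\emph{Step 1: expansion of $\Phi_n$.} For $t \in I_x$ put $Z := t(X-\mu)$ and $A := \{|X| \le x\}$. By~\eqref{eq:basic},
\begin{equation}
\label{eq:Z}
\Pr(A^\rc) \le Q, \qquad |\E[Z\2{A}]| = |t\mu|\Pr(A^\rc) \le Q, \qquad \E[Z^2\2{A}] \le 4Q.
\end{equation}
Hence $\chi(u) := 1-\E\re^{iuZ}$ satisfies $|\chi(u)| \le 5Q \le 1/2$ for $u \in [0,1]$, and
\[ \varphi(ut) = \re^{iut\mu}(1-\chi(u)) = \exp\{iut\mu-\chi(u)+O(Q^2)\}. \]
Define
\[ \Lambda(t) := -\frac{it\mu}{2}+\int_0^1\chi(u)\ud u, \qquad \Delta_n(z) := \sum_{j=1}^n \re^{ijz/n}-n\int_0^1\re^{iuz}\ud u . \]
Taking the product over $u=j/n$, $1 \le j \le n$, we obtain
\begin{equation}
\label{eq:expansion}
\Phi_n(t) = \exp\{ it\mu/2-n\Lambda(t)+\theta_n(t) \}, \quad \text{where } \theta_n(t) = \E\Delta_n(Z)+O(nQ^2).
\end{equation}
By Lemma~\ref{lem:walk}(i), there is a constant $c_1>0$ such that
\begin{equation}
\label{eq:Lambda}
\RE\Lambda(t) = \E\Big[1-\frac{\sin Z}{Z}\Big] \ge c_1Q; \qquad \text{also} \quad |\Lambda(t)+it\mu/2| \le 5Q.
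\end{equation}

\emph{Step 2: the error term.} The function $u \mapsto \re^{iuz}-1-iuz$ has total variation at most $z^2$ on $[0,1]$. It follows that $|\Delta_n(z)-iz/2| \le z^2$, and so $|\E[\Delta_n(Z)\2{A}]| \le 5Q$ by~\eqref{eq:Z}. Thus
\[ |\theta_n(t)| \le C(Q+nQ^2)+R_n(t), \quad \text{where } R_n(t) := \E[\,|\Delta_n(Z)|\2{A^\rc}]. \]
Summing the geometric series gives
\[ \Delta_n(z) = (\re^{iz}-1)\Big( \frac{1}{1-\re^{-iz/n}}-\frac{n}{iz} \Big). \]
So $|\Delta_n(z)| \le C$ for $|z| \le \pi n$, and $|\Delta_n(z)| \le 1+\min\{n,|\sin(z/2n)|^{-1}\}$ otherwise.

We claim that for every $b \in \R$, the average of $|\Delta_n(tb)|$ over $t \in I_x$ is at most $C\log(2n)$. This is clear if $|b| \le \pi nx$. Otherwise $tb/(2n)$ ranges over an interval of length at least $\pi/4$, and on any such interval the function $\min\{n,|\sin|^{-1}\}$ has average $O(\log(2n))$. By the claim and Fubini's theorem, the average of $R_n$ over $I_x$ is at most $CQ\log(2n)$.

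Call $t \in I_x$ \emph{bad} for $n$ if $R_n(t)>c_1nQ/4$. By Markov's inequality, bad points make up a proportion at most $Cn^{-1}\log(2n)$ of $I_x$. At a bad point, both $|\Phi_n(t)|$ and $|\re^{-n\Lambda(t)}|$ are at most $C\re^{-cn/x^2}$, by~\eqref{eq:crude}, \eqref{eq:Lambda} and~\eqref{eq:basic}. At any other point, $|\theta_n(t)| \le C+c_1nQ/2$, because $Q$ is small for large $x$. There~\eqref{eq:expansion} gives
\[ |\Phi_n(t)-\re^{it\mu/2-n\Lambda(t)}| \le C|\theta_n(t)|\,\re^{-c_1nQ/2}. \]
Altogether, the average over $I_x$ of $\sum_n |\Phi_n(t)-\re^{it\mu/2-n\Lambda(t)}|$ is at most
\[ C\sum_{n=1}^\infty \big(Q\log(2n)+nQ^2\big)\re^{-c_1nQ/2}+C\sum_{n=1}^\infty \frac{\log(2n)}{n}\re^{-cn/x^2} \le C\log^2(2x), \]
where we used $Q \ge cx^{-2}$ once more.

\emph{Step 3: the main term.} Put $w := 1/N+\Lambda(t)$. By~\eqref{eq:Lambda}, $\RE w>0$ and $c\rho \le |w| \le 2$. Since $|t\mu| \le \rho$, it follows that
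\[ \sum_{n=1}^\infty \re^{-n/N}\re^{it\mu/2-n\Lambda(t)} = \frac{\re^{it\mu/2}}{\re^w-1} = \frac1w+O(1). \]
Also $|\varphi(ut)-1| \le |t\mu|+5Q \le 5\rho$ for $u \in [0,1]$, so
\[ \Lambda(t)-\Psi(t) = \int_0^1 \Big[ (\varphi(ut)-1)(1-\re^{-iut\mu})+(1-\re^{-iut\mu}-iut\mu) \Big] \ud u = O(\rho^2). \]
With~\eqref{eq:Psi}, this gives $1/w = 1/(1/N+\Psi(t))+O(1)$. All of these bounds are uniform in $N$, so the proof is complete.
\end{proof}

For $1 \le N<\infty$ define the Green measure
\[ \Gamma_N(B) := \sum_{n=1}^\infty \re^{-n/N}\Pr(G_n \in B). \]

\begin{lemma}
\label{lem:green}
\begin{itemize}
\item[(i)] $\sup_y \Gamma_N([y-1,y+1]) \le CJ_N$.
\item[(ii)] If $J=\infty$, then for every non-empty bounded open interval $B$ there is $c_B>0$ such that $\Gamma_N(B) \ge c_BJ_N$ for all sufficiently large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(z)=\int g(t)\re^{itz}\ud t$, where $g$ is real, even, continuous and compactly supported. By Proposition~\ref{prop:fourier}, uniformly in $y$ and $N$,
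\begin{equation}
\label{eq:parseval}
\int f(z-y)\,\Gamma_N(\mathrm{d}z) = \int \frac{g(t)\re^{-ity}}{1/N+\Psi(t)} \ud t+O(1).
\end{equation}

For (i), take $g(t)=(1-|t|)^+$. Then $f \ge 0$, and $f \ge c$ on $[-1,1]$. Add~\eqref{eq:parseval} for $y$ and for $-y$. Since $\Psi(-t)=\overline{\Psi(t)}$, we get
\[ c\,\Gamma_N([y-1,y+1]) \le 4\int_0^1 g(t)\cos(ty)\RE\frac{1}{1/N+\Psi(t)} \ud t+C \le CJ_N, \]
by~\eqref{eq:Psi} and the bound $J_N \ge c$.

For (ii), let $B=(y-\eps,y+\eps)$; constants may now depend on $B$. Let $h \ge 0$ be a non-zero even Schwartz function with compactly supported Fourier transform. Put $f(z) := (1-z^2/\eps^2)h(\lambda z)$, with $\lambda$ so large that $\int f>0$. Then $f(z-y) \le C\2{B}(z)$. The corresponding $g$ is smooth and compactly supported, with $g(0)>0$. The range $|t|>1$ contributes $O(1)$ to~\eqref{eq:parseval}, and $|g(t)\re^{-ity}-g(0)| \le C|t|$. So~\eqref{eq:Psi} gives
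\[ \Gamma_N(B) \ge cJ_N-C\sum_{x\in\D} \frac1x\cdot\frac{1}{x\rho_N(x)}-C. \]
By Lemma~\ref{lem:JN}, the ratio $1/(x\rho_N(x)J_N)$ is at most $18$, and it tends to $0$ as $N \to \infty$ for each fixed $x$. By dominated convergence the sum is $o(J_N)$, which proves (ii).
\end{proof}

\subsection{Slow visits}

For $\delta \in (0,1)$, let $L_n=L_n(\delta)$ be the least $x \in \D$ with $\delta n\rho(x) \le 1/2$. The sequence $L_n$ is non-decreasing. For $n>1/(2\delta\rho(1))$ we have $L_n \ge 2$, so minimality and~\eqref{eq:doubling} give
\begin{equation}
\label{eq:Ln}
n\rho(L_n) \ge \frac{1}{24\delta}.
\end{equation}

\begin{lemma}
\label{lem:slow}
Let $r \ge 1$ and $\delta \in (0,1)$. For all $N \in [1,\infty)$,
\[ \sum_{n=1}^\infty \re^{-n/N}\Pr( |G_n| \le r,\ |S_n| \le 3L_n ) \le Cr\delta^{1/8}J_N+C_{r,\delta}, \]
where $C$ does not depend on $r$ or $\delta$, and neither constant depends on $N$.
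\end{lemma}

\begin{proof}
Choose $n_0 \in \D$, depending on $r$ and $\delta$, such that for all $n \ge n_0$ we have $r \le 4\sqrt n$, $c_0n \ge 1$ and~\eqref{eq:Ln}. The terms with $n<n_0$ can be absorbed into $C_{r,\delta}$.

For $x \in \D$ put $F_0(x) := 1$ and $F_n(x) := \exp\{-V_n/x^2-\kappa|S_n|/x\}$. If $V_n \ge 1$, there is $x \in \D$ with $x/2<\sqrt{V_n} \le x$. Hence
\[ V_n^{-1/2}\re^{-\kappa|S_n|/\sqrt{V_n}}\1{V_n \ge 1} \le C\sum_{x\in\D} \frac1x\cdot\frac{V_n}{x^2}F_n(x). \]
We apply Proposition~\ref{prop:small} with $\xi=\1{|S_n| \le 3L_n}$. Since $\sum_n n^{-3/2}<\infty$, it suffices to prove that for every $x \in \D$,
\begin{equation}
\label{eq:target}
\sum_{n\ge n_0} \re^{-n/N}b_n(x) \le C\delta^{1/8}\frac{Q(x)}{\rho_N(x)^2}, \quad \text{where } b_n(x) := \E\Big[ \frac{V_n}{x^2}F_n(x)\1{|S_n| \le 3L_n} \Big].
\end{equation}

By exchangeability, we may replace the factor $V_n$ in $b_n(x)$ by $nX_n^2$. We also have
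\[ F_n(x) \le F_{n-1}(x)\,\re^{-X_n^2/x^2+\kappa|X_n|/x}, \qquad v^2\re^{-v^2+\kappa|v|} \le C\min\{1,v^2\}. \]
Conditioning on $X_n=z$, we obtain
\[ b_n(x) \le Cn\int \min\{1,z^2/x^2\}\,\E\big[ F_{n-1}(x)\1{|S_{n-1}+z| \le 3L_n} \big]\,\Pr(X \in \mathrm{d}z). \]

Let $m \in \D$ with $m \ge n_0$. We use the Cauchy--Schwarz inequality and $0 \le F_{n-1} \le 1$, followed by Lemma~\ref{lem:walk}(iv), Lemma~\ref{lem:occupation} and~\eqref{eq:Ln}. For every $z$ this gives
\begin{align*}
\sum_{n=m}^{2m-1} \E\big[ F_{n-1}(x)\1{|S_{n-1}+z| \le 3L_n} \big]
&\le \Big( \sum_{n=m}^{2m-1} \E F_{n-1}(x) \Big)^{1/2} \Big( \sum_{k=0}^{2m-1} \Pr(|S_k+z| \le 3L_{2m}) \Big)^{1/2} \\
&\le Cm\,\re^{-\kappa m\rho(x)/2}\,\delta^{1/8}.
\end{align*}
So the sum in~\eqref{eq:target} is at most
\[ C\delta^{1/8}Q(x)\sum_{m\in\D} m^2\re^{-\kappa m\rho_N(x)/2} \le C\delta^{1/8}\frac{Q(x)}{\rho_N(x)^2}, \]
as required.
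\end{proof}

\subsection{Proof of the recurrence classification}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The case $N=\infty$ of~\eqref{eq:Psi} shows that (a) and (b) are equivalent. The Chung--Fuchs criterion~\cite{CF} states that a walk whose increments have characteristic function $\phi$ is recurrent if and only if
\[ \sup_{0<s<1} \int_{-1}^1 \RE\frac{1}{1-s\phi(t)} \ud t=\infty. \]
For $\phi=1-\Psi$ and $s=N/(N+1)$ we have $1-s\phi=s(1/N+\Psi)$. So by~\eqref{eq:Psi}, condition (c) holds if and only if $\sup_{N<\infty} J_N=\infty$. By Lemma~\ref{lem:JN}, this is equivalent to (a).

If $J<\infty$, then Lemmas~\ref{lem:JN}(ii) and~\ref{lem:green}(i) give $\sum_n \Pr(|G_n| \le r)<\infty$ for every $r$. Hence (d) fails and $|G_n| \to \infty$ a.s. Also, (e) implies (d) by the Borel--Cantelli lemma. It remains to show that (a) implies (e).

Suppose that $J=\infty$. Fix $r \ge 1$ and a non-empty open interval $B \subseteq [-r,r]$. By Lemmas~\ref{lem:green}(ii), \ref{lem:slow} and~\ref{lem:JN}(iii), we can fix $\delta \in (0,1)$ so small that for all large $N$,
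\[ \sum_{n=1}^\infty \re^{-n/N}\Pr( G_n \in B,\ |S_n|>3L_n ) \ge \tfrac12c_BJ_N . \]
From now on, constants may depend on $B$, $r$ and $\delta$, but not on $N$. Define
\[ H_n := \Big\{ G_n \in B,\ |S_n|>3L_n,\ \max_{0\le k\le\delta n}|S_{n+k}-S_n| \le 2L_n \Big\}, \qquad \nu_N := \sum_{n=1}^\infty \re^{-n/N}\2{H_n}. \]
The last condition in $H_n$ is independent of $\cF_n$. It has probability at least $1/2$, by Lemma~\ref{lem:walk}(iii) and the bound $\delta n\rho(L_n) \le 1/2$. Thus $\E\nu_N \ge c_BJ_N/4$ for large $N$.

For the second moment we start from
\begin{equation}
\label{eq:second}
\nu_N^2 \le 2\sum_{n=1}^\infty \re^{-n/N}\2{H_n} \sum_{k=0}^\infty \re^{-(n+k)/N}\1{G_{n+k} \in B},
\end{equation}
and split the inner sum at $k=\delta n$.

\emph{Terms with $k \le \delta n$.} On $H_n$, the sequence $Y_{n+k}$, $0 \le k \le \delta n$, is monotone with steps of size greater than $L_n$. So it has at most $1+4rn/L_n$ terms in $[-2rn,2rn]$. By Lemma~\ref{lem:JN}(i),
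\[ \frac{n}{L_n} \le 18J_N\,n\rho_N(L_n) \le 18J_N\Big( \frac{1}{2\delta}+\frac nN \Big). \]
Hence on $H_n$ these terms contribute at most $C\re^{-n/N}(1+n/N)J_N \le CJ_N$ to the inner sum.

\emph{Terms with $k>\delta n$.} Write $Y_{n+k}=Y_n+kS_n+kG'_k$, where $(G'_k)$ is a copy of $(G_k)$ independent of $\cF_n$. If $G_n$ and $G_{n+k}$ both lie in $B$, then
\[ |S_n+G'_k| \le \frac{r(2n+k)}{k} \le r\Big(1+\frac2\delta\Big). \]
So on $\{G_n \in B\}$, Lemma~\ref{lem:green}(i) shows that the conditional expectation of these terms given $\cF_n$ is at most $CJ_N$.

Since $H_n \subseteq \{G_n \in B\}$, taking expectations in~\eqref{eq:second} gives
\[ \E\nu_N^2 \le CJ_N\Gamma_N(B) \le CJ_N^2 . \]
By the Paley--Zygmund inequality, $\Pr(\nu_N \ge c_BJ_N/8) \ge c$ for all large $N$. The total number of visits of $G_n$ to $B$ is at least $\nu_N$, and $J_N \to \infty$. So $G_n \in B$ infinitely often with positive probability.

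In particular, with positive probability $(G_n)$ has a limit point in the closure of $B$. By the Hewitt--Savage law, this event has probability one. Apply this to all bounded open intervals with rational endpoints. The set of limit points is then a.s.\ dense, and since it is closed, we obtain (e).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
(i) By Feller's form of the weak law of large numbers, $S_n/n \to 0$ in probability implies that $x\Pr(|X|>x) \to 0$ and $\mu(x) \to 0$. Then
\[ xQ(x) = \frac2x\int_0^x u\,\Pr(|X|>u)\ud u \to 0, \]
so $x\rho(x) \to 0$. Lemma~\ref{lem:JN}(ii) now forces $J=\infty$. If $\E|X|<\infty$ and $\E X \ne 0$, then $G_n/n \to \frac12\E X \ne 0$ a.s., so $G_n$ is transient.

(ii) Here $\mu \equiv 0$, so $J=\int_1^\infty (x^2Q(x))^{-1}\ud x$.

(iii) For $x \in \D$, Taylor's formula gives $|1-\varphi(t)| \le C\rho(x)$ for $t \in I_x$. Also
\[ \int_{I_x} \RE(1-\varphi(t))\ud t = \E\int_{I_x}(1-\cos tX)\ud t \ge \frac{cQ(x)}{x}. \]
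Hence $\int_0^1 \RE(1/(1-\varphi(t)))\ud t \ge cJ$. If $J=\infty$, then $S_n$ is recurrent by Fatou's lemma and the Chung--Fuchs criterion.

For the converse, Shepp~\cite{Shepp2} showed that for any function $\epsilon(x) \to 0$ there is a recurrent symmetric walk with $\Pr(|X|>x) \ge \epsilon(x)$ for all large $x$. With $\epsilon(x)=x^{-1/2}$, the integral in (ii) converges, so $G_n$ is transient.
\end{proof}

\section{Examples}
\label{s:examples}

\begin{example}[Finite variance, $d \ge 2$]
Under (M$_0$), Theorem~\ref{thm:high} shows that, a.s.,
\[ \liminf_{n\to\infty} \frac{(\log n)^\beta\,\|G_n\|}{\sqrt n} = \begin{cases} 0 & \text{if } \beta \le 1/(d-1), \\ \infty & \text{if } \beta>1/(d-1). \end{cases} \]
\end{example}

\begin{example}[Heavy tails, $d=1$]
We always have $J \le \int_1^\infty (x^2Q(x))^{-1}\ud x$. So $G_n$ is transient whenever $\Pr(|X|>x) \ge cx^{-\alpha}$ for some $\alpha<1$ and all large $x$. This extends the transience theorem of~\cite{LW} to laws that need not be symmetric, lattice, or in any domain of attraction.
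\end{example}

\begin{example}[Tails of index one, $d=1$]
If $X$ is symmetric and $\Pr(|X|>x) \asymp x^{-1}(\log x)^\beta$ for large $x$, then $Q(x)$ is of the same order. So $G_n$ is recurrent if and only if $\beta \le 1$. In particular, the centre of mass of the symmetric Cauchy walk is recurrent.

If instead $x\Pr(X>x) \to p$ and $x\Pr(X<-x) \to q$ with $p \ne q$, then $xQ(x) \asymp 1$ and $|\mu(x)| \asymp \log x$ for large $x$. So $J<\infty$ and $G_n$ is transient.
\end{example}

\begin{thebibliography}{99}

\bibitem{CF} K.~L. Chung and W.~H.~J. Fuchs, On the distribution of values of sums of random variables, \emph{Mem. Amer. Math. Soc.} \textbf{6} (1951).

\bibitem{DDG} A. Dembo, J. Ding and F. Gao, Persistence of iterated partial sums, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49} (2013) 873--884.

\bibitem{Esseen} C.-G. Esseen, On the concentration function of a sum of independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{9} (1968) 290--308.

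\bibitem{Grill} K. Grill, On the average of a random walk, \emph{Statist. Probab. Lett.} \textbf{6} (1988) 357--361.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{Kesten} H. Kesten, Erickson's conjecture on the rate of escape of $d$-dimensional random walk, \emph{Trans. Amer. Math. Soc.} \textbf{240} (1978) 65--113.

\bibitem{KS} D. Khoshnevisan and Z. Shi, Chung's law for integrated Brownian motion, \emph{Trans. Amer. Math. Soc.} \textbf{350} (1998) 4253--4264.

\bibitem{Lo} C.~H. Lo, \emph{On some random walk problems}, PhD thesis, Durham University, 2017. arXiv:1802.06623.

\bibitem{LW} C.~H. Lo and A.~R. Wade, On the centre of mass of a random walk, \emph{Stochastic Process. Appl.} \textbf{129} (2019) 4663--4686.

\bibitem{Pruitt} W.~E. Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.} \textbf{9} (1981) 948--956.

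\bibitem{Shepp1} L.~A. Shepp, Symmetric random walk, \emph{Trans. Amer. Math. Soc.} \textbf{104} (1962) 144--153.

\bibitem{Shepp2} L.~A. Shepp, Recurrent random walks with arbitrarily large steps, \emph{Bull. Amer. Math. Soc.} \textbf{70} (1964) 540--542.

\bibitem{Soze} K. S\"oze, Real zeroes of random polynomials, II. Descartes' rule of signs and anti-concentration on the symmetric group, \emph{Israel J. Math.} \textbf{220} (2017) 837--872. arXiv:1601.04858.

\end{thebibliography}

\end{document}
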